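\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\title{A short proof of van de Bult's two quadratic transformations of elliptic Selberg integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\II}{I\!I}

\begin{document}

\begin{abstract}
Van de Bult proved two quadratic transformations of $n$-dimensional elliptic Selberg integrals, namely Rains's Conjectures Q3 and Q7 with constant interpolation functions. We give one short proof of both. The only multivariate calculation is a pair of Dixon transformations. Combined with univariate identities for the elliptic Fourier transform, it shows that the two sides satisfy the same recurrence from $n-2$ to $n$. The order of integration is only ever changed on a torus.
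\end{abstract}

\maketitle

An elliptic hypergeometric integral depends on two bases $p$ and $q$, and a quadratic transformation relates integrals with different bases. This paper concerns two such identities between elliptic Selberg integrals with ten parameters, two of which have product $pq/t$. One changes the bases from $(p,q)$ to $(p,q^2)$, and the other changes them to $(\sqrt p,\sqrt q)$. They are stated as Theorems \ref{thmQ3} and \ref{thmQ7} below.

Rains conjectured these identities, with additional interpolation functions in the integrands, and settled the univariate case \cite[Conjectures Q3 and Q7]{RainsLittlewood}. Van de Bult \cite{vdB} proved them for all $n$ in the form considered here. He first obtains an ``induction enabler'' from a long chain of Dixon transformations and the transformation of \cite{vdBbeta}, and then an ``almost-Selberg'' transformation. Each theorem then takes its own induction through quadruple integrals. Product contours do not always exist along the way, so he also needs an extension of Fubini's theorem, and four more lemmas to avoid apparent poles. Rains \cite{RainsKernel} later proved the full conjectures by developing the theory of the interpolation kernel, its formal and symmetric function versions, and the Littlewood kernels. His results are more general than the ones treated here.

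Our proof uses none of these tools. Write the special pair of parameters as $\sqrt{pq/t}\,v^{\pm1}$ and regard the Selberg integral as a function of $v$. A suitable elliptic Fourier transform in $v$ cancels the cross terms of the Selberg density, and leaves a Dixon integral that is equivalent to a univariate one. Inverting the Fourier transform gives recurrences in $n$. The recurrence for the right hand side of either theorem contains two Fourier transforms in the new bases. The one for the left hand side contains four Fourier transforms in the bases $(p,q)$. These four combine in pairs to give the other two, and the theorems follow. We quote only the Dixon transformation, one univariate transformation, and the meromorphic continuation of the integrals.

Several ingredients have earlier sources. Integrating alternately over two sets of Dixon variables goes back to Gustafson \cite{Gustafson}. The case $j=0$ of our Proposition \ref{propexchange} is the calculation in \cite[Lemma 4.4]{vdB}, the last step in the proof of the induction enabler. Corollary \ref{correc} is \cite[Lemma 7.5]{vdB}, which is deduced there from the induction enabler. The elliptic Fourier transform is due to Spiridonov \cite{SpiBailey}, its inversion to Spiridonov and Warnaar \cite{SW}, and its operator calculus is developed in \cite{DS}. The quadratic beta integral in Lemma \ref{lemfactor} is the one that Rains used for $n=1$, and Bailey lemmas that change the base of a series appear in \cite{Warnaar}. What we add is that, with inversion, a slightly more general form of van de Bult's single step is enough, and that Rains's univariate integral factorizes the Fourier transform in the new bases.

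Sections \ref{secnot} and \ref{secint} fix the notation and list the known identities. Section \ref{secinv} treats inversion. Section \ref{secexchange} contains the multivariate calculation, and Section \ref{sectwostep} derives the recurrence for the left hand sides. The two theorems are stated and proved in Section \ref{secquad}.

\section{Notation}\label{secnot}

Throughout, $0<|p|,|q|,|t|<1$, and $\T$ is the unit circle. The elliptic gamma function
\[
\Gamma(x)=\Gamma_{p,q}(x)=\prod_{j,k\geq0}\frac{1-p^{j+1}q^{k+1}/x}{1-p^jq^kx}
\]
has no poles in $0<|x|<1$ and no zeros in $|x|>|pq|$. Several arguments, or signs $\pm$, indicate a product. We use the reflection equation $\Gamma(x,pq/x)=1$ freely. For $\tilde\Gamma=\Gamma_{p,q^2}$ and $\hat\Gamma=\Gamma_{\sqrt p,\sqrt q}$ the product formula gives
\begin{equation}\label{eqdup}
\begin{aligned}
\Gamma(x)&=\tilde\Gamma(x,qx), & \tilde\Gamma(x^2)&=\Gamma(\pm x,\pm\sqrt p\,x),\\
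\Gamma(x^2)&=\hat\Gamma(\pm x), & \hat\Gamma(x)&=\Gamma(x,\sqrt p\,x,\sqrt q\,x,\sqrt{pq}\,x).
\end{aligned}
\end{equation}

Bold letters denote tuples, whose order never matters. Expressions such as $c\ba$, $c/\ba$ and $|\ba|<1$ are meant entrywise. We put
\[
\Pi(\ba)=\prod_r a_r,\qquad P(\ba)=\prod_{r<s}\Gamma(a_ra_s),\qquad
\Gamma(\ba z^{\pm1})=\prod_{r,j}\Gamma(a_rz_j^{\pm1}),
\]
and in the same way $\Gamma(cx^{\pm1}z^{\pm1})$ is a product over all the variables $x_k$ and $z_j$. With $(p;p)=\prod_{k\geq1}(1-p^k)$, the two densities are
\begin{align*}
\Delta_I^{(n)}(z)&=\frac{(p;p)^n(q;q)^n}{2^nn!}\prod_{j<k}\frac1{\Gamma(z_j^{\pm1}z_k^{\pm1})}\prod_{j=1}^n\frac{dz_j}{2\pi i z_j\,\Gamma(z_j^{\pm2})},\\
\Delta_{\II}^{(n)}(t;z)&=\Gamma(t)^n\prod_{j<k}\Gamma(tz_j^{\pm1}z_k^{\pm1})\,\Delta_I^{(n)}(z).
\end{align*}
A tilde or hat on a density indicates the same change of bases as for $\Gamma$. Each variable is integrated over $\T$ unless we say otherwise, and a $0$-dimensional integral equals $1$.

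We solve each balancing condition for one parameter and take the logarithms of the others as coordinates. This fixes all fractional powers. It also makes any region defined by inequalities between absolute values of monomials convex. An identity between holomorphic functions on such a region therefore only has to be proved on a nonempty open subset.

\section{The Dixon and Selberg integrals}\label{secint}

\subsection{The Dixon integral}
Let $n,m\geq0$, and let $\ba$ have $2n+2m+4$ entries with $\Pi(\ba)=(pq)^{m+1}$ and $|\sqrt{pq}|<|\ba|<1$. The Dixon transformation \cite[Theorem 3.1]{RainsTrafo} is
\begin{equation}\label{eqdixon}
\int\Delta_I^{(n)}(z)\Gamma(\ba z^{\pm1})=P(\ba)\int\Delta_I^{(m)}(x)\Gamma\Big(\frac{\sqrt{pq}}{\ba}x^{\pm1}\Big).
\end{equation}
For $m=0$ the lower bound on $|\ba|$ is not needed. The case $n=1$, $m=0$ is the elliptic beta integral \cite{Spibeta}.

We also use one of the $W(E_7)$ transformations of the univariate integral \cite{SpiClassical}. For quadruples $\ba$, $\bb$ with $\Pi(\ba,\bb)=(pq)^2$ and $\lambda^2=\Pi(\ba)$,
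\begin{equation}\label{eqE7}
\int\Delta_I^{(1)}(y)\Gamma(\ba y^{\pm1},\bb y^{\pm1})
=\prod_{r,s=1}^4\Gamma(a_rb_s)\int\Delta_I^{(1)}(y)\Gamma\Big(\frac{\lambda}{\ba}y^{\pm1},\frac{pq}{\lambda\bb}y^{\pm1}\Big),
\end{equation}
provided the parameters of both integrals lie in the open unit disc.

\subsection{The Selberg integral}
Put $\kappa_k=\sqrt{pq/t^k}$. For an $8$-tuple $\bt$ with $t^{2n-3}\Pi(\bt)=(pq)^2$, let $I_n(\bt)$ be the function
\[
v\mapsto\int\Delta_{\II}^{(n)}(t;z)\,\Gamma(\bt z^{\pm1})\,\Gamma(\kappa_1v^{\pm1}z^{\pm1}).
\]
It is holomorphic for $|\bt|<1$ and $|\kappa_1v^{\pm1}|<1$, and it continues meromorphically in $v$ and the parameters \cite[Section 10]{RainsTrafo}.

\subsection{Known transformations as operator identities}
Our operators act on continuous functions on $\T$ that are symmetric, meaning $f(y)=f(1/y)$. For $|\ba|<1$, let $M(\ba)$ be multiplication by $\Gamma(\ba y^{\pm1})$. For $|\sqrt{pq}|<|c|<1$, the elliptic Fourier transform is
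\[
(F_cf)(v)=\frac1{\Gamma(c^2)}\int\Delta_I^{(1)}(y)\,\Gamma(cv^{\pm1}y^{\pm1})f(y).
\]
The function $F_cf$ is symmetric and holomorphic for $|c|<|v|<1/|c|$. Note that $I_1(\bt)=F_{\kappa_1}M(\bt)1$.

We need three identities, valid whenever the operators in them are defined. The beta integral says that
\begin{equation}\label{eqbeta}
F_cM(\ba)1=P(\ba)M(c\ba)1\qquad\text{for a quadruple $\ba$ with $c^2\Pi(\ba)=pq$}.
\end{equation}
The beta integral with parameters $cv^{\pm1},dw^{\pm1},\eta,\eta$ gives the star-triangle relation
\begin{equation}\label{eqstar}
F_cM(\eta,\eta)F_d=M(c\eta,c\eta)F_{cd}M(d\eta,d\eta),\qquad \eta=\sqrt{pq}/(cd).
\end{equation}
Finally, let $\bx$ be a quadruple with $c^2d^2\Pi(\bx)=(pq)^2$. Then \eqref{eqE7} with $\ba=(cv^{\pm1},dw^{\pm1})$, $\bb=\bx$ and $\lambda=cd$ gives
\begin{equation}\label{eqcomm}
F_cM(\bx)F_dM(\by)=M(c\bx)F_dM(\by/c)F_c,\qquad \by=pq/(d\bx).
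\end{equation}
In the last two cases the quoted identity says that the two operators have the same kernel in $v,w\in\T$.

\section{Remarks on inversion}\label{secinv}

For $0<\rho<1$, let $H_\rho$ be the space of symmetric functions holomorphic near the annulus $\rho\leq|y|\leq1/\rho$. The next lemma is essentially \cite[Theorem 4.1]{SW}. We include a proof, obtaining the inversion formula from the star-triangle relation as in \cite{SpiRarefied}.

\begin{lemma}\label{leminv}
Let $|p|,|q|<\rho^2$ and $f\in H_\rho$.
\begin{enumerate}
\item[(a)] For $v$ near $\T$, the function $(F_cf)(v)$ continues to $|\sqrt{pq}|<|c|<1/\rho$. The continuation, which we still denote by $F_cf$, is holomorphic in $c$, $v$, $p$, $q$ and any parameters on which $f$ depends holomorphically.
\item[(b)] For $\rho<|c|<1$ we have $F_cF_{1/c}f=f$ on $\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho<|c|<1$ and move the contour to $|y|=\rho$. Only the poles $y=cv^{\pm1}$ are crossed. Since $(1-x)\Gamma(x)\to1/((p;p)(q;q))$ as $x\to1$, we get
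\[
(F_cf)(v)=\frac1{\Gamma(c^2)}\int_{|y|=\rho}\Delta_I^{(1)}(y)\Gamma(cv^{\pm1}y^{\pm1})f(y)
+\frac{\Gamma(v^{-2})f(cv)}{2\,\Gamma(c^{-2}v^{-2})}+\frac{\Gamma(v^{2})f(c/v)}{2\,\Gamma(c^{-2}v^{2})}.
\]
The last two terms are exchanged by $v\mapsto1/v$, so their simple poles at $v=\pm1$ cancel. For $\rho<|c|<1/\rho$ and $v$ near $\T$, no pole of the integrand meets the contour. This proves (a). As $1/\Gamma(1)=0$, the formula also shows that $F_1f=f$.

Now apply \eqref{eqstar} to $f$, with $\rho<|c|,|d|<1$. The number $d\eta=\sqrt{pq}/c$ has absolute value less than $\rho$, so $M(d\eta,d\eta)f\in H_\rho$. By (a), both sides continue to $\rho<|d|<1/\rho$. At $d=1/c$ we have $\eta=\sqrt{pq}$, so $M(\eta,\eta)$ and $M(c\eta,c\eta)M(d\eta,d\eta)$ are the identity. This gives (b).
\end{proof}

\begin{cor}\label{corinv}
Let $f$ and $g$ be symmetric and holomorphic near $\T$. Suppose that $f$, $g$, $p$, $q$ and a nonconstant $c$ depend holomorphically on parameters, near a point at which $|c|=1$. If $F_cf=g$ at the nearby points with $|c|<1$, then $f=F_{1/c}g$ at the nearby points with $|c|>1$.
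\end{cor}

\begin{proof}
Take $\rho$ close to $1$. By (a), the identity $F_cf=g$ holds on a full neighbourhood of the point. Where $|c|>1$, apply $F_{1/c}$ and use (b).
\end{proof}

\section{The exchange transformation}\label{secexchange}

The following proposition exchanges a Fourier transform of one Selberg integral for a Fourier transform of another. We will use it for $j=0$ and $j=2$.

\begin{prop}\label{propexchange}
Let $\ba$ have $2j$ entries and $\bb$ have $8-2j$ entries. Suppose that $n\geq0$, that $m=n+j-2\geq0$, and that
\[
t^{2n-3}\Pi(\ba,\bb)=(pq)^2,\qquad c^2=t^{n-j}\Pi(\ba)/(pq).
\]
If $|pq|<|t|<|c|^2<1$ and $|\sqrt{pq}|<|\ba/\sqrt t|,|\bb|<1$, then on $\T$
\[
F_cM\Big(\frac{\sqrt{pqt}}{\ba}\Big)I_n(\ba,\bb)
=P\Big(\frac{\sqrt{pqt}}{\ba}\Big)P(\bb)\,M\Big(\frac{c\sqrt{pqt}}{\ba},c\kappa_1\bb\Big)
F_{\sqrt t/c}M\Big(\frac{\sqrt{pq}}{\bb}\Big)I_m\Big(\frac{\ba}{\sqrt t},\sqrt t\,\bb\Big).
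\]
\end{prop}

\begin{proof}
At $y\in\T$ the left hand side equals
\[
\frac1{\Gamma(c^2)}\iint\Delta_{\II}^{(n)}(t;z)\Delta_I^{(1)}(v)\,\Gamma(\ba z^{\pm1},\bb z^{\pm1})\,
\Gamma\Big(cy^{\pm1}v^{\pm1},\frac{\sqrt{pqt}}{\ba}v^{\pm1},\kappa_1z^{\pm1}v^{\pm1}\Big).
\]
The $v$-integral has $2m+6$ parameters with product $(pq)^{m+1}$, so \eqref{eqdixon} makes it $m$-dimensional. The prefactor contains $\Gamma(pq/t)^n\prod_{k<l}\Gamma(pqz_k^{\pm1}z_l^{\pm1}/t)$, which turns $\Delta_{\II}^{(n)}$ into $\Delta_I^{(n)}$. It also contains $\Gamma(c^2)$ and $\Gamma(pqz^{\pm1}/\ba)$, which cancel $1/\Gamma(c^2)$ and $\Gamma(\ba z^{\pm1})$. What remains is $P(\sqrt{pqt}/\ba)\,\Gamma(c\sqrt{pqt}\,y^{\pm1}/\ba)$ times
\[
\iint\Delta_I^{(n)}(z)\Delta_I^{(m)}(x)\,\Gamma(\bb z^{\pm1},c\kappa_1y^{\pm1}z^{\pm1},\sqrt t\,x^{\pm1}z^{\pm1})\,
\Gamma\Big(\frac{\sqrt{pq}}{c}y^{\pm1}x^{\pm1},\frac{\ba}{\sqrt t}x^{\pm1}\Big).
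\]
The $z$-integral now has $2n+6$ parameters with product $(pq)^2$, so \eqref{eqdixon} makes it univariate. This time the prefactor turns $\Delta_I^{(m)}$ into $\Delta_{\II}^{(m)}$, and its factor $\Gamma(c\sqrt{pq}\,y^{\pm1}x^{\pm1})$ cancels $\Gamma(\sqrt{pq}\,y^{\pm1}x^{\pm1}/c)$. The double integral becomes $P(\bb)\,\Gamma(c\kappa_1\bb y^{\pm1})$ times
\[
\Gamma(c^2\kappa_1^2)\iint\Delta_I^{(1)}(w)\Delta_{\II}^{(m)}(t;x)\,
\Gamma\Big(\frac{\sqrt t}{c}y^{\pm1}w^{\pm1},\frac{\sqrt{pq}}{\bb}w^{\pm1}\Big)
\Gamma\Big(\frac{\ba}{\sqrt t}x^{\pm1},\sqrt t\,\bb x^{\pm1},\kappa_1w^{\pm1}x^{\pm1}\Big).
\]
Since $\Gamma(c^2\kappa_1^2)=1/\Gamma(t/c^2)$, we have reached the right hand side. By the hypotheses, the parameters in both applications of \eqref{eqdixon} have absolute values between $|\sqrt{pq}|$ and $1$. Thus every integrand is continuous on its torus, and Fubini's theorem applies.
\end{proof}

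\begin{cor}\label{correc}
Let $n\geq2$, $t^{2n-3}\Pi(\bt)=(pq)^2$, $|pq|<|t|^n$ and $|\sqrt{pq}|<|\bt|<1$. Then on $\T$
\[
I_n(\bt)=P(\bt)\,F_{\kappa_n}M(t^{(n-1)/2}\bt)\,F_{\kappa_{n-1}}M(\sqrt{pq}/\bt)\,I_{n-2}(\sqrt t\,\bt).
\]
\end{cor}

\begin{proof}
Take $j=0$, $\bb=\bt$ and $c=1/\kappa_n$ in Proposition \ref{propexchange}, near a point with $|pq|=|t|^n$ and all $|t_r|=|t|^{3/8}$. At that point $|c|=1$, and the other inequalities in the proposition are strict. Corollary \ref{corinv} gives the formula on a nonempty open subset of the stated region. Both sides are holomorphic on the whole region.
\end{proof}

\section{The two-step transformation}\label{sectwostep}

From now on $\bt$ and $\bu$ are quadruples. Corollary \ref{correc} rescales all eight parameters, whereas we need a recurrence that leaves four of them fixed.

\begin{prop}\label{proptwostep}
Let $n\geq2$, $t^{2n-3}\Pi(\bt,\bu)=(pq)^2$ and $c^2=t^{n-2}\Pi(\bu)/(pq)$. Suppose that, for some $0<\rho<1$,
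\begin{equation}\label{eqregion}
\begin{gathered}
|p|,|q|<\rho^4,\qquad \rho^2<|t|^n,\qquad \rho<|c|<1/|\kappa_1|,\\
|\bt|,\ |\bu|,\ |c\sqrt{pq}/\bu|<1,\qquad |ct^{(n-1)/2}\bt|,\ |\kappa_1/\bt|<\rho.
\end{gathered}
\end{equation}
Then on $\T$
\[
I_n(\bt,\bu)=K\,G_1\,M(ct^{(n-1)/2}\bt)\,G_2\,M(\kappa_1/\bt)\,I_{n-2}(t\bt,\bu),
\]
where $K=P(\bt)P(\sqrt t\,\bt)\prod_{r,s=1}^4\Gamma(t_ru_s)$ and
\[
G_1=F_{\kappa_n}M(t^{(n-1)/2}\bu)F_{1/c},\qquad
G_2=F_{\kappa_{n-1}}M(c\sqrt{pq}/\bu)F_{\sqrt t/c}.
\]
\end{prop}

\begin{proof}
Fix $\rho$. In the region \eqref{eqregion} we have $|\kappa_k|<\rho$ for $k\leq n$, so the functions to which $G_1$ and $G_2$ are applied lie in $H_\rho$. By Lemma \ref{leminv}(a), both sides are holomorphic on the region. The region contains the points satisfying its first two inequalities and
\[
|c|=1,\qquad |t_r|^4=|pq\,t^{1-n}|,\qquad |u_r|^4=|pq\,t^{2-n}|,
\]
because there each quantity in the second line of \eqref{eqregion} has fourth power at most $|pq/t^n|<\rho^6$. It suffices to work near one of these points.

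Put $X=M(\sqrt{pq}/\bu)\,I_{n-2}(\sqrt t\,\bt,\sqrt t\,\bu)$. Corollary \ref{correc} reads
\begin{equation}\label{eqY}
I_n(\bt,\bu)=P(\bt,\bu)\,F_{\kappa_n}M(t^{(n-1)/2}\bu)\,Y,\qquad
Y=M(t^{(n-1)/2}\bt)F_{\kappa_{n-1}}M(\sqrt{pq}/\bt)\,X.
\end{equation}
Let $|c|<1$. Equation \eqref{eqcomm} with $d=\kappa_{n-1}$ and $\bx=t^{(n-1)/2}\bt$ gives
\[
F_cY=M(ct^{(n-1)/2}\bt)\,F_{\kappa_{n-1}}M\big(\sqrt{pq}/(c\bt)\big)\,F_cX.
\]
Proposition \ref{propexchange} in dimension $n-2$, with $j=2$, $\ba=\sqrt t\,\bu$ and $\bb=\sqrt t\,\bt$, gives
\[
F_cX=\frac{P(\sqrt t\,\bt)}{P(\bu)}\,M(c\sqrt{pq}/\bu,\,c\sqrt{pq}\,\bt)\,F_{\sqrt t/c}M(\kappa_1/\bt)\,I_{n-2}(t\bt,\bu).
\]
The multipliers $M(\sqrt{pq}/(c\bt))$ and $M(c\sqrt{pq}\,\bt)$ cancel, so
\[
F_cY=\frac{P(\sqrt t\,\bt)}{P(\bu)}\,M(ct^{(n-1)/2}\bt)\,G_2\,M(\kappa_1/\bt)\,I_{n-2}(t\bt,\bu).
\]
By Corollary \ref{corinv}, at the nearby points with $|c|>1$ the function $Y$ is $F_{1/c}$ of this right hand side. Substituting in \eqref{eqY} finishes the proof.
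\end{proof}

\section{The two quadratic transformations}\label{secquad}

For a quadruple $\bt$ put
\[
C_n(\bt)=\prod_{k=0}^{n-1}P(t^k\bt)=\prod_{k=0}^{n-1}\prod_{1\leq r<s\leq4}\Gamma(t^{2k}t_rt_s).
\]
The following are Theorems 6.1 and 7.1 of \cite{vdB}. Both are identities between the meromorphic continuations of the integrals, for every $n\geq0$.

\begin{thm}\label{thmQ3}
If $t^{2n-1}t_1t_2t_3t_4=pq^2$, then
\begin{multline*}
\int\Delta_{\II}^{(n)}(t;z)\,\Gamma(\bt z^{\pm1})\,\Gamma\Big(\sqrt{\frac{pq}t}\,v^{\pm1}z^{\pm1}\Big)\tilde\Gamma(tz^{\pm2})\\
=C_n(\bt)\int\tilde\Delta_{\II}^{(n)}(t^2;z)\,\Gamma\Big(\sqrt{\frac tq}\,\bt z^{\pm1}\Big)\tilde\Gamma\Big(\sqrt{\frac{pq^2}{t^2}}\,v^{\pm1}z^{\pm1}\Big).
\end{multline*}
\end{thm}

\begin{thm}\label{thmQ7}
If $t^{2n-1}t_1t_2t_3t_4=pq$, then
\begin{multline*}
\int\Delta_{\II}^{(n)}(t;z)\,\Gamma(\bt z^{\pm1})\,\Gamma\Big(-\sqrt{\frac{pq}t}\,v^{\pm2}z^{\pm1}\Big)\hat\Gamma(\sqrt t\,z^{\pm1})\\
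=C_n(\bt)\int\hat\Delta_{\II}^{(n)}(t;z)\,\Gamma(-\sqrt t\,\bt z^{\pm2})\,\hat\Gamma\Big(\sqrt{\frac{\sqrt{pq}}{t}}\,v^{\pm1}z^{\pm1}\Big).
\end{multline*}
\end{thm}

\subsection{A common notation}
We treat the two theorems together, using the following data.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
 & (\bar p,\bar q,\bar t) & \epsilon & \delta & \phi(y) & \sigma(x) & \be\\ \hline
\text{Theorem \ref{thmQ3}} & (p,q^2,t^2) & q & 1 & y & (x,qx) & (1,-1,\sqrt p,-\sqrt p)\\
\text{Theorem \ref{thmQ7}} & (\sqrt p,\sqrt q,t) & 1 & 2 & -y^2 & (i\sqrt x,-i\sqrt x) & (1,\sqrt p,\sqrt q,\sqrt{pq})
\end{array}
\]
A bar on $\Gamma$, $\Delta$, $P$, $M$, $F$, $I$ or $\kappa$ means that $(p,q,t)$ is replaced by $(\bar p,\bar q,\bar t)$. We write $\phi^*f=f\circ\phi$, and $\sigma(\bx)$ for the tuple made up of all the pairs $\sigma(x_r)$.

In both cases $\bar t^{\,\delta}=t^2$, $(\bar p\bar q)^\delta=pq\epsilon$ and $\Pi(\be)=pq/\epsilon$. Up to the order of the entries,
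\begin{equation}\label{eqsigma}
\lambda\sigma(x)=\sigma(\lambda^\delta x),\qquad
\sqrt{\bar p\bar q}/\sigma(x)=\sigma\big(\sqrt{pq/\epsilon}/x\big),\qquad
\sqrt{pq/\epsilon}/\be=\be.
\end{equation}
From \eqref{eqdup} we obtain
\begin{gather}
\Gamma(x\phi(y)^{\pm1})=\bar\Gamma(\sigma(x)y^{\pm1}),\qquad\text{so that}\quad \phi^*M(\bx)=\bar M(\sigma(\bx))\phi^*,\label{eqM}\\
\bar P(\sigma(\bx))=P(\bx)P(\sqrt\epsilon\,\bx)\prod_{r,s}\Gamma(\sqrt\epsilon\,x_re_s).\label{eqP}
\end{gather}
In \eqref{eqP}, the four products of an entry of $\sigma(x_r)$ with an entry of $\sigma(x_s)$, $r<s$, contribute $\Gamma(x_rx_s,\epsilon x_rx_s)$. The product of the two entries of $\sigma(x_r)$ contributes $\Gamma(\sqrt\epsilon\,x_r\be)$. Both theorems now say that
\begin{equation}\label{eqmain}
\phi^*I_n(\bt,\sqrt t\,\be)=C_n(\bt)\,\bar I_n\big(\sigma(\sqrt{t/\epsilon}\,\bt)\big)\qquad\text{when } t^{2n-1}\Pi(\bt)=pq\epsilon.
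\end{equation}

\subsection{Factorizing the Fourier transform}

\begin{lemma}\label{lemfactor}
Let $|p|,|q|<\rho^4<1$ and $|\mu|<1$. Put $\alpha=\mu/\sqrt\epsilon$ and $\beta=\sqrt{\bar p\bar q}/\mu^{2/\delta}$, and suppose that $|\alpha|>\rho$.
\begin{enumerate}
\item[(a)] If $|\alpha|<1$, then $\phi^*F_{\sqrt{pq}/\mu}M(\mu\be)=\bar F_\beta\,\phi^*F_\alpha$ on continuous symmetric functions.
\item[(b)] For $f\in H_\rho$ we have $\phi^*F_{\sqrt{pq}/\mu}M(\mu\be)F_{1/\alpha}f=\bar F_\beta\,\phi^*f$ on $\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\beta^\delta=\sqrt{pq/\epsilon}/\alpha^2$ and $\sqrt{pq}/\mu=\alpha\beta^\delta$ lie in the open unit disc, so the operators are defined. The kernel of the right hand side of (a) is
\[
\frac1{\bar\Gamma(\beta^2)\Gamma(\alpha^2)}\int\bar\Delta_I^{(1)}(y)\,\bar\Gamma(\beta v^{\pm1}y^{\pm1})\,\Gamma(\alpha w^{\pm1}\phi(y)^{\pm1}).
\]
By \eqref{eqM} this is a beta integral in the bases $(\bar p,\bar q)$. Its six parameters are $\beta v^{\pm1}$ and $\sigma(\alpha w,\alpha/w)$, and their product is $\bar p\bar q$. By \eqref{eqsigma}--\eqref{eqP} the integral equals
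\[
\bar\Gamma(\beta^2)\cdot\Gamma(\alpha^2,\mu^2)\,\Gamma(\mu\be w^{\pm1})\cdot\Gamma(\alpha\beta^\delta\phi(v)^{\pm1}w^{\pm1}).
\]
Since $\Gamma(\mu^2)=1/\Gamma(pq/\mu^2)$, we obtain the kernel of the left hand side.

For $|\alpha|<1$, part (b) follows by applying (a) to $F_{1/\alpha}f$ and using Lemma \ref{leminv}(b). By Lemma \ref{leminv}(a) it continues to the remaining values of $\mu$.
\end{proof}

For $\mu=t^{k/2}$ we have $\sqrt{pq}/\mu=\kappa_k$ and $\beta=\bar\kappa_k$.

\subsection{Proof of Theorems \ref{thmQ3} and \ref{thmQ7}}
We prove \eqref{eqmain} by induction on $n$. For each $n$ it suffices to do so for $v\in\T$ and a nonempty open set of $(p,q,t,\bt)$. Fix $0<\rho<1$, let $|p|,|q|<\rho^4$, and put $\bu=\sqrt t\,\be$ and $\bx=\sqrt{t/\epsilon}\,\bt$.

For $n=0$ both sides equal $1$. For $n=1$ we follow Rains. Take $\rho<|\sqrt{t/\epsilon}|<1$ and $|\bt|<1$. Lemma \ref{lemfactor}(a) with $\mu=\sqrt t$, followed by \eqref{eqbeta} and \eqref{eqM}, gives
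\[
\phi^*I_1(\bt,\bu)=\phi^*F_{\kappa_1}M(\bu)M(\bt)1
=\bar F_{\bar\kappa_1}\phi^*F_{\sqrt{t/\epsilon}}M(\bt)1
=P(\bt)\,\bar F_{\bar\kappa_1}\bar M(\sigma(\bx))1=C_1(\bt)\,\bar I_1(\sigma(\bx)).
\]

Let $n\geq2$. Take $\rho^2<|t|^n$, and take every $|t_r|^4$ close to $|pq\epsilon\,t^{1-2n}|$. Since $|pq/\epsilon|<\rho^4<|t|^{2n}$, we then have
\begin{equation}\label{eqbounds}
|\bt|,\ |\bx|<1,\qquad |t^{n-1}\bx|,\ |\kappa_1/\bt|<\rho,\qquad |\bar p\bar q|<|\bar t|^n.
\end{equation}
In Proposition \ref{proptwostep} we may take $c=t^{n/2}/\sqrt\epsilon$. Then $ct^{(n-1)/2}\bt=t^{n-1}\bx$, and $c\sqrt{pq}/\bu=t^{(n-1)/2}\be$ by \eqref{eqsigma}. Hence \eqref{eqregion} holds. Moreover, $G_1$ and $G_2$ are exactly the operators in Lemma \ref{lemfactor}(b), with $\mu=t^{n/2}$ and $\mu=t^{(n-1)/2}$. So on $H_\rho$
\[
\phi^*G_1=\bar F_{\bar\kappa_n}\phi^*,\qquad \phi^*G_2=\bar F_{\bar\kappa_{n-1}}\phi^*.
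\]
Apply $\phi^*$ to Proposition \ref{proptwostep} and move it to the right, using these two identities and \eqref{eqM}. By the induction hypothesis for $n-2$,
\[
\phi^*I_n(\bt,\bu)=K\,C_{n-2}(t\bt)\;\bar F_{\bar\kappa_n}\bar M\big(\sigma(t^{n-1}\bx)\big)\,\bar F_{\bar\kappa_{n-1}}\bar M\big(\sigma(\kappa_1/\bt)\big)\,\bar I_{n-2}\big(\sigma(t\bx)\big).
\]
On the other hand, \eqref{eqsigma} and \eqref{eqbounds} show that Corollary \ref{correc} applies with $(\bar p,\bar q,\bar t)$ to the $8$-tuple $\sigma(\bx)$, and that it reads
\[
\bar I_n(\sigma(\bx))=\bar P(\sigma(\bx))\;\bar F_{\bar\kappa_n}\bar M\big(\sigma(t^{n-1}\bx)\big)\,\bar F_{\bar\kappa_{n-1}}\bar M\big(\sigma(\kappa_1/\bt)\big)\,\bar I_{n-2}\big(\sigma(t\bx)\big).
\]
It remains to compare the constants. By \eqref{eqP} we have $K/\bar P(\sigma(\bx))=P(\bt)/P(\bx)$. The balancing condition gives $x_1x_2\cdot t^{2n-2}t_3t_4=pq$, and likewise for the other pairs, so $1/P(\bx)=P(t^{n-1}\bt)$. Therefore
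\[
\frac{K\,C_{n-2}(t\bt)}{\bar P(\sigma(\bx))}=P(\bt)\,C_{n-2}(t\bt)\,P(t^{n-1}\bt)=C_n(\bt),
\]
which proves \eqref{eqmain}. \qed

\medskip

Van de Bult \cite[Corollary 7.6]{vdB} also deduces Conjecture Q1 of \cite{RainsLittlewood}, for constant interpolation functions, from Theorem \ref{thmQ7}. That deduction is one specialization followed by the transformation \cite[Theorem 9.7]{RainsTrafo}, and it applies unchanged.

\end{document}
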